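\documentclass[11pt,oneside]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Loc}{\mathbb{L}oc}
\newcommand{\HV}{\mathbb{H}_V}
\newcommand{\lex}{\times_{\mathrm{lex}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[On local MV-algebras in proper varieties]{On local MV-algebras in proper varieties:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Caramello and Russo that the theory of local MV-algebras in a proper variety is of presheaf type and Morita-equivalent to an expansion of the theory of lattice-ordered abelian groups. The proof rests on a family of Boolean-valued terms whose properties can be read off from the generators of the variety. The expansion originally proposed has to be amended: we show that it is Morita-equivalent to the theory in question only for varieties generated by finite chains, and we supply one that works for every proper variety.
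\end{abstract}

\tableofcontents

\section{Introduction}

This paper revisits the topos-theoretic study of local MV-algebras carried out by Caramello and Russo in \cite{CR}.

MV-algebras, which go back to Chang \cite{Chang}, are the algebras of \L ukasiewicz logic. Two classical results tie them to lattice-ordered abelian groups (henceforth $\ell$-groups):
\begin{itemize}
\item \textbf{Mundici's equivalence} \cite{Mundici} identifies MV-algebras with $\ell$-groups having a distinguished strong unit;
\item \textbf{Di Nola--Lettieri's equivalence} \cite{DL} identifies perfect MV-algebras, which are the local algebras of Chang's variety, with arbitrary $\ell$-groups.
\end{itemize}
Both were lifted to Morita-equivalences in \cite{CR1} and \cite{CR2}. The main theorem of \cite{CR} extends the second one to any proper variety $V$ of MV-algebras. Although the theory of all local MV-algebras is not of presheaf type, the theory $\Loc_V$ of those in $V$ has the following properties.
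\begin{enumerate}[(A)]
\item It is of presheaf type. More precisely, its Grothendieck topology as a quotient of the theory of $V$ is rigid, and its finitely presentable models are the local algebras that are finitely presentable in $V$.
\item It is Morita-equivalent to an expansion of the theory of $\ell$-groups.
\end{enumerate}
We prove (A) in Theorem \ref{thm:A}, (B) in Corollary \ref{cor:B}, and the negative statement in Proposition \ref{pro:global}.

One point requires a correction. The expansion $\mathbb{G}_{(I,J)}$ named in Theorem 7.7 and Corollary 7.8 of \cite{CR} (numbers refer to the arXiv version of February 2016) adds a constant to the language of $\ell$-groups. A local algebra determines only a coset of this constant, and in consequence those two statements are false as written unless $V$ is generated by finite chains (Proposition \ref{pro:false}). We therefore prove (B) for an expansion $\HV$ in which the constant is replaced by predicates for cosets. This also establishes the original statement in all the cases where it holds.

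The proof of (A) in \cite{CR} starts from an equational basis of $V$. It develops the theory of the radical through a subcanonicity argument, describes the classes modulo the radical by Horn formulae built from B\'ezout coefficients and good sequences, and verifies by computation that these formulae are compatible with the operations. The treatment of (B) relies in addition on two structure theorems of Di Nola, Esposito and Gerla \cite{DEG}. Our simplification is to describe each class by its \emph{characteristic function}, which is a term. Everything we need to know about the classes then becomes an identity, and identities can be checked on the generators of $V$, where they are evident. A single lemma of this kind (Lemma \ref{lem:id}) replaces all of the above, including the appeal to \cite{DEG}.

Several ingredients are borrowed. The term $((n+1)x)^2$, and the idea of covering an algebra by fixing the class of one generator at a time, come from \cite{CR}. Our characteristic terms are analogues of the $J$-operators of Rosser and Turquette \cite{RT} in finite-valued logic. The map $\iota$ of section \ref{sec:morita} is a coordinate-free form of an embedding found in \cite{DEG} and used in \cite{CR}. Related descriptions of the free algebras of $V$, and of lexicographic algebras with unit $(u,0)$, are due respectively to Panti \cite{Panti} and Dvure\v{c}enskij \cite{Dv}.

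Sections \ref{sec:topos} and \ref{sec:mv} list the standard results that we use. Section \ref{sec:loc} treats the theory of all local MV-algebras and is not needed for (A) or (B). In section \ref{sec:komori} we introduce the characteristic terms, in section \ref{sec:rigid} we deduce (A), and in section \ref{sec:morita} we prove (B) and compare $\HV$ with $\mathbb{G}_{(I,J)}$.

\section{Preliminaries on classifying toposes}\label{sec:topos}

Our references are \cite{SE} and \cite{TST}. Two geometric theories are \emph{Morita-equivalent} if they have equivalent classifying toposes, and a theory is \emph{of presheaf type} if it is classified by a presheaf topos.

A theory of presheaf type is classified by $[\mathcal{C},\Set]$, where $\mathcal{C}$ is the category of its finitely presentable set-based models. Hence two such theories with equivalent categories of set-based models are Morita-equivalent. Moreover, every set-based model is a filtered colimit of objects of $\mathcal{C}$, and for each $P\in\mathcal{C}$ the functor $\mathrm{Hom}(P,-)$ is isomorphic to the interpretation of a geometric formula \cite[\S6.1]{TST}.

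Every cartesian theory $\T$ is of presheaf type. Let $\T'$ be obtained from such a theory by adding sequents
\[
(\theta\vdash_{\vec x}\psi_1\vee\dots\vee\psi_r),\qquad r\geq 0,
\]
where $\theta$ and the $\psi_i$ are finite conjunctions of atomic formulae. Each of these sequents, together with a finitely presentable $\T$-model $A\in\mathcal{C}$ and a tuple $\vec a$ of $A$ satisfying $\theta$, gives a \emph{basic family} $(A\to A_i)_{1\leq i\leq r}$, in which $A_i$ is obtained from $A$ by imposing $\psi_i(\vec a)$. The theory $\T'$ is classified by $\mathbf{Sh}(\mathcal{C}^{\mathrm{op}},K)$, where $K$ is the topology generated by the basic families \cite[D3.1.10]{SE}. An object is \emph{irreducible} if only the maximal sieve covers it, and $K$ is \emph{rigid} if every object is covered by irreducible ones. The following criterion is standard.

\begin{lemma}\label{lem:rigid}
Let $\mathcal{L}\subseteq\mathcal{C}$ be the full subcategory of models of $\T'$. Suppose that every object of $\mathcal{C}$ has a $K$-covering family with codomains in $\mathcal{L}$. Then $K$ is rigid, $\T'$ is of presheaf type, and its finitely presentable models are the objects of $\mathcal{L}$. The hypothesis holds, in particular, if $r=0$ in all the added sequents.
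\end{lemma}

\begin{proof}
The cosieves on the objects $A\in\mathcal{C}$ which contain every arrow from $A$ to an object of $\mathcal{L}$ form a topology on $\mathcal{C}^{\mathrm{op}}$. The basic families cover for this topology, because the objects of $\mathcal{L}$ satisfy the added sequents; so it contains $K$. Thus a $K$-covering cosieve on an object of $\mathcal{L}$ contains the identity, and $K$ is rigid. By the Comparison Lemma \cite[C2.2.3]{SE}, restriction is an equivalence $\mathbf{Sh}(\mathcal{C}^{\mathrm{op}},K)\simeq[\mathcal{L},\Set]$. The finitely presentable $\T'$-models are then the retracts of objects of $\mathcal{L}$, and these lie in $\mathcal{L}$. Finally, if $r=0$ throughout, an object outside $\mathcal{L}$ is covered by the empty family.
\end{proof}

\section{Preliminaries on MV-algebras}\label{sec:mv}

We follow \cite{CDM}. In an MV-algebra $(A,\oplus,\neg,0)$ we write $1=\neg0$, $kx=x\oplus\dots\oplus x$ ($k$ summands) and $x^2=\neg(\neg x\oplus\neg x)$. An element $x$ is \emph{Boolean} if $x\oplus x=x$; in that case $\neg x$ is Boolean too.

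If $E$ is an $\ell$-group with strong unit $u$, then $\Gamma(E,u)$ denotes the interval $[0,u]$ with the operations $x\oplus y=(x+y)\wedge u$ and $\neg x=u-x$. For $m\geq1$ we put
\[
S_m=\Gamma(\Z,m)=\{0,\dots,m\},\qquad S_m^\omega=\Gamma(\Z\lex\Z,(m,0)).
\]
We shall use four classical theorems.
\begin{itemize}
\item (Mundici \cite{Mundici}) The functor $\Gamma$ is an equivalence from $\ell$-groups with strong unit and unital $\ell$-homomorphisms to MV-algebras.
\item (Komori \cite{Komori}) Every proper variety of MV-algebras is generated by finitely many algebras of the forms $S_m$ and $S_m^\omega$.
\item (McNaughton; see \cite[\S3.1]{CDM}) For all integers $k,l$, the function $(kx+l)^\sharp=\min(1,\max(0,kx+l))$ is a term function of the MV-algebra $[0,1]$.
\item (Weinberg \cite{Weinberg}) The variety of $\ell$-groups is generated by $\Z$.
\end{itemize}

Recall also that in an $\ell$-group $ke\geq0$ implies $e\geq0$ for $k\geq1$, so that $\ell$-groups are torsion-free; that $e^+\wedge e^-=0$; and that $x\wedge y=0$ implies $x\wedge ky=0$. In particular, if $u$ is a strong unit, then $x\wedge u=0$ implies $x=0$.

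\section{The theory of all local MV-algebras}\label{sec:loc}

\begin{definition}
The theory $\Loc$ of \emph{local} MV-algebras consists of the MV-algebra axioms and the sequents
\[
\mathrm{NT}:\ (0=1\vdash\bot),\qquad\quad
\mathrm{L}:\ \Big(\top\vdash_x\bigvee_{k\geq1}(kx=1\vee k(\neg x)=1)\Big).
\]
\end{definition}

The next fact is well known (compare \cite[\S4]{GRS}).

\begin{lemma}\label{lem:unique}
A local MV-algebra has at most one homomorphism to $[0,1]$.
\end{lemma}

\begin{proof}
Suppose that $f(a)<g(a)$ for homomorphisms $f,g$. Choose integers $k,l$ with $kf(a)+l\leq0$ and $kg(a)+l\geq1$, and let $b$ be the value at $a$ of a term for $(kx+l)^\sharp$. Then $f(b)=0$ and $g(\neg b)=0$, so L fails at $b$.
\end{proof}

The following proof adapts the argument given for simple algebras in \cite[\S9]{CR}.

\begin{proposition}\label{pro:global}
The theory $\Loc$ is not of presheaf type.
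\end{proposition}

\begin{proof}
Assume that it is. Then $[0,1]$ is a filtered colimit of finitely presentable local algebras, so one of these, $P$, has a homomorphism to $[0,1]$ that takes an irrational value. The existence of a homomorphism from $P$ to a given local algebra is expressed by a geometric sentence, that is, by the solvability of at least one member of a family of finite systems of equations. The solutions in $[0,1]$ of such a system form a finite union of rational polyhedra, which has a rational point if it is non-empty. So $P$ also has a homomorphism to $\mathbb{Q}\cap[0,1]$, against Lemma \ref{lem:unique}.
\end{proof}

\section{The identities of a Komori variety}\label{sec:komori}

From now on $V$ is a non-trivial proper variety, with generators $S_i$ $(i\in I)$ and $S_j^\omega$ $(j\in J)$, where $I$ and $J$ are finite. Its algebraic theory $\T_V$ consists of the identities that hold in these generators. We let $n$ be the least common multiple of $I\cup J$, we write $\delta(X)$ for the set of positive divisors of members of $X$, and we write $o(d)$ for the order of an integer $d$ in $\Z/n\Z$.

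Let $\pi:S_n^\omega\to S_n$ be the first projection, which is a homomorphism. Rescaling the first coordinate, we regard all the generators as subalgebras of $S_n^\omega$:
\begin{equation}\label{eq:gen}
S_i=\{(d,0)\in S_n^\omega: o(d)\mid i\},\qquad
S_j^\omega=\{(d,z)\in S_n^\omega: o(d)\mid j\}.
\end{equation}
Put $\beta(x)=((n+1)x)^2$. In $S_n^\omega$ we have $\beta(x)=0$ if $\pi(x)=0$, while $(n+1)x=\beta(x)=1$ if $\pi(x)\neq0$.

For each $d\in S_n$ choose a term $t_d(x)$ whose only zero in $S_n$ is $d$. A term for $(nx-d)^\sharp\vee(d-nx)^\sharp$ will do, since $S_n\cong\{0,\frac1n,\dots,1\}\subseteq[0,1]$. We define
\[
\eps_d(x)=\neg\beta(t_d(x)).
\]
Since $\pi(t_d(x))=t_d(\pi(x))$, in $S_n^\omega$ we have
\begin{equation}\label{eq:char}
\eps_d(x)=\begin{cases}1&\text{if }\pi(x)=d,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:id}
The following hold in every algebra of $V$.
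\begin{enumerate}[(i)]
\item The elements $\eps_0(x),\dots,\eps_n(x)$ are Boolean, their pairwise meets are $0$, and their join is $1$.
\item For every term $t(x_1,\dots,x_m)$ and every $p\in S_n^m$,
\[
\eps_{p_1}(x_1)\wedge\dots\wedge\eps_{p_m}(x_m)\leq\eps_{t(p)}(t(x_1,\dots,x_m)).
\]
\item $\eps_0(x)=\neg\beta(x)$, and $\eps_d(x)\leq(n+1)x$ for $d\neq0$.
\item $\eps_d(x)=0$ if $o(d)\notin\delta(I\cup J)$.
\item $\eps_d(x)\wedge\eps_0(y)\wedge y=0$ if $o(d)\notin\delta(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All these statements are identities, so it suffices to check them in the generators. By \eqref{eq:char}, (i)--(iii) hold in $S_n^\omega$; for (ii) one uses that $\pi$ is a homomorphism. By \eqref{eq:gen}, $\eps_d$ vanishes on $S_m$ and on $S_m^\omega$ unless $o(d)\mid m$. This gives (iv), and also (v) in the generators $S_j^\omega$. In the generators $S_i$, (v) holds because $\pi(y)=0$ forces $y=0$.
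\end{proof}

\subsection{The theory $\Loc_V$}

We define $\Loc_V$ to be $\T_V$ together with NT and L.

\begin{proposition}\label{pro:axioms}
Over $\T_V$ and $\mathrm{NT}$, the sequent $\mathrm{L}$ is equivalent in geometric logic to each of
\[
\rho:\ \Big(\top\vdash_x\bigvee_{d=0}^n\eps_d(x)=1\Big),\qquad
\sigma:\ (\top\vdash_x\beta(x)=0\vee(n+1)x=1).
\]
\end{proposition}

\begin{proof}
Assume L. A Boolean element $b$ satisfies $kb=b$ and $k(\neg b)=\neg b$, so it is $0$ or $1$. The finitely many elements $\eps_d(x)$ are Boolean with join $1$, so one of them is $1$; this is $\rho$. Next, $\rho$ implies $\sigma$ by Lemma \ref{lem:id}(iii). Finally, $\beta(x)=0$ implies $x^2=0$, that is, $2(\neg x)=1$; so $\sigma$ implies L.
\end{proof}

\begin{remark}
Two axiomatizations are used in \cite{CR}, and both give $\Loc_V$. The theory $\Loc_V^1$ is the one defined by $\sigma$. The theory $\Loc_V^2$ is defined by a sequent $(\top\vdash_x\bigvee_d\alpha_d)$, which is $\rho$ for a particular choice of the terms $t_d$, as we now check.

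The formula $\alpha_0$ is $\beta(x)=0$, corresponding to $t_0(x)=x$. For $d\geq1$ put $D=\gcd(d,n)$. Then $\alpha_d$ says that $\beta$ vanishes on the distance between the two sides of each of the equations
\[
x=\tfrac dD\,y,\qquad\neg(ky)=(\tfrac nD-k)y\quad(0\leq k\leq\tfrac nD),
\]
where $y=y(x)$ is a term with $y(d)=D$ in $S_n$. In $S_n$ these equations hold at $x=d$ and nowhere else: the case $k=1$ forces $y=D$, and the first equation then forces $x=d$. So we may take $t_d$ to be the join of these distances. As $\beta$ preserves joins in $S_n^\omega$, and hence in $V$, the formula $\alpha_d$ is equivalent to $\eps_d(x)=1$.
\end{remark}

\section{Local MV-algebras in a Komori variety}\label{sec:rigid}

\begin{theorem}\label{thm:A}
The theory $\Loc_V$ is of presheaf type, and its topology as a quotient of $\T_V$ is rigid. Its finitely presentable models are exactly the local algebras that are finitely presentable in $V$.
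\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:rigid} to the axioms NT and $\rho$. Let $A$ be finitely presentable in $V$, with generators $a_1,\dots,a_m$. Composing the basic families of $\rho$ at $a_1,\dots,a_m$ in turn, we obtain the covering family of quotient maps
\[
A\longrightarrow A_p=A/\big(\eps_{p_1}(a_1)=1,\dots,\eps_{p_m}(a_m)=1\big),\qquad p\in S_n^m.
\]
Every element of $A_p$ is the class of some $t(a_1,\dots,a_m)$, and $\eps_{t(p)}$ takes the value $1$ on it by Lemma \ref{lem:id}(ii). So $A_p$ satisfies $\rho$, and is therefore local or trivial. By NT the trivial algebra is covered by the empty family. Hence the local algebras among the $A_p$ cover $A$.
\end{proof}

\begin{remark}
The Boolean elements $b_p=\bigwedge_i\eps_{p_i}(a_i)$ are pairwise disjoint with join $1$, and $A_p=A/(b_p=1)$. Thus $A\cong\prod_pA_p$, which recovers the decomposition into finitely many local factors obtained in \cite[\S6.3]{CR}.
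\end{remark}

The same identities describe an individual local algebra.

\begin{proposition}\label{pro:residue}
Every local algebra $A\in V$ has a homomorphism $\varphi:A\to S_n$ such that, for all $a\in A$:
\begin{enumerate}[(a)]
\item if $\varphi(a)\neq0$, then $(n+1)a=1$;
\item $o(\varphi(a))\in\delta(I\cup J)$;
\item if $o(\varphi(a))\notin\delta(J)$, then $\varphi^{-1}(0)=\{0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By $\rho$, NT and Lemma \ref{lem:id}(i), there is exactly one $d$ with $\eps_d(a)=1$; call it $\varphi(a)$. Part (ii) of that lemma shows that $\varphi$ is a homomorphism, and parts (iii), (iv), (v) give (a), (b), (c) respectively.
\end{proof}

\section{The Morita-equivalences}\label{sec:morita}

\begin{definition}
The theory $\HV$ is the theory of $\ell$-groups, expanded by unary predicates $C_d$ indexed by the integers modulo $n$, with the axioms
\begin{enumerate}[(H1)]
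\item $(C_0(x)\dashv\vdash_x(\exists y)(x=ny))$;
\item $(C_d(x)\wedge C_{d'}(y)\vdash_{x,y}C_{d-d'}(x-y))$;
\item $(C_d(x)\vdash_{x,y}y=0)$, whenever $o(d)\notin\delta(J)$;
\item $(C_d(x)\vdash_x\bot)$, whenever $o(d)\notin\delta(I\cup J)$.
\end{enumerate}
\end{definition}

Thus, in a set-based model $G$, each $C_d$ is empty or a coset of $C_0=nG$.

\begin{proposition}\label{pro:H}
The theory $\HV$ is of presheaf type.
\end{proposition}

\begin{proof}
The element $y$ in (H1) is unique by torsion-freeness, so (H1)--(H3) define a cartesian theory. The axioms (H4) fall under the last assertion of Lemma \ref{lem:rigid}.
\end{proof}

For a set-based model $G$ of $\HV$ put
\[
E(G)=\{(d,x)\in\Z\lex G: x\in C_d\}.
\]
By (H1) and (H2) this is a subgroup containing the strong unit $(n,0)$, and its elements with first coordinate $0$ form the $\ell$-subgroup $\{0\}\times nG$. It is also a sublattice: two of its elements are either comparable or differ by an element of $\{0\}\times nG$. We set
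\[
M(G)=\Gamma(E(G),(n,0)).
\]
A homomorphism of models $f$ induces the map $(d,x)\mapsto(d,f(x))$, so $M$ is a functor.

\begin{lemma}\label{lem:inV}
The algebra $M(G)$ is local and belongs to $V$.
\end{lemma}

\begin{proof}
It is non-trivial, and for each $a\in M(G)$ one of $a,\neg a$ has positive first coordinate and so satisfies $(n+1)x=1$. Hence it is local.

The indices $d$ with $C_d\neq\emptyset$ form a subgroup of $\Z/n\Z$, say of order $k$. It is generated by $n/k$, and $o(n/k)=k$, so $k\in\delta(I\cup J)$ by (H4). If $k\notin\delta(J)$, then $G=0$ by (H3), and $M(G)\cong S_k$ embeds in some $S_i$ with $i\in I$.

Otherwise $k$ divides some $j\in J$. Then $E(G)\subseteq\frac nj\Z\lex G$, so $M(G)$ embeds in $M_j(G):=\Gamma(\Z\lex G,(j,0))$. The functor $M_j$ on $\ell$-groups preserves injections and surjections, and the projections embed $M_j(\prod_\lambda G_\lambda)$ in $\prod_\lambda M_j(G_\lambda)$ for any non-empty family. So the $\ell$-groups which $M_j$ sends into $V$ form a variety. This variety contains $\Z$, because $M_j(\Z)=S_j^\omega$, and hence it contains $G$ by Weinberg's theorem.
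\end{proof}

\begin{theorem}\label{thm:equiv}
The functor $M$ is an equivalence between the categories of set-based models of $\HV$ and of $\Loc_V$.
\end{theorem}

\begin{proof}
\emph{$M$ is full and faithful.} By Mundici's theorem, it suffices to show that each unital $\ell$-homomorphism $h:E(G)\to E(G')$ is induced by a unique homomorphism of models. Write $u=(n,0)$. An element $e$ has first coordinate $0$ if and only if $m|e|\leq u$ for all $m\geq1$, and $h$ preserves this condition. Since $x\mapsto(0,nx)$ is an $\ell$-isomorphism $G\to\{0\}\times nG$, and likewise for $G'$, there is a unique $\ell$-homomorphism $f:G\to G'$ with $h(0,nx)=(0,nf(x))$. For $(d,x)\in E(G)$ we have $n(d,x)=du+(0,nx)$, whence
\[
n\,h(d,x)=du+(0,nf(x))=n\,(d,f(x))
\]
in the torsion-free group $\Z\times G'$. So $h(d,x)=(d,f(x))$, which also shows that $f$ preserves every $C_d$.

\emph{$M$ is essentially surjective.} Let $A=\Gamma(E,u)$ be a local algebra in $V$. By Mundici's theorem, the map of Proposition \ref{pro:residue} extends to an $\ell$-homomorphism $\varphi:E\to\Z$ with $\varphi(u)=n$. Let $G$ be its kernel, and define a group homomorphism $\iota:E\to\Z\lex G$ and subsets $C_d\subseteq G$ by
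\[
\iota(e)=(\varphi(e),\,ne-\varphi(e)u),\qquad
C_d=\{ne-\varphi(e)u:\varphi(e)\equiv d\bmod n\}.
\]
Adding $u$ to $e$ adds $n$ to $\varphi(e)$ and leaves $ne-\varphi(e)u$ unchanged. It follows that $C_0=nG$ and that the image of $\iota$ is $\{(d,x):x\in C_d\}$. Thus (H1) and (H2) hold.

Suppose that $C_d\neq\emptyset$, and choose $e$ with $\varphi(e)\equiv d$ and $0\leq\varphi(e)<n$. Then $a=e^+\wedge u$ lies in $A$ and $\varphi(a)=\varphi(e)$. Proposition \ref{pro:residue}(b) gives $o(d)\in\delta(I\cup J)$, which is (H4). If $o(d)\notin\delta(J)$, part (c) gives $|g|\wedge u=0$, and so $g=0$, for every $g\in G$; this is (H3). Hence $G$ is a model of $\HV$, and $\iota$ maps $E$ onto $E(G)$ with $\iota(u)=(n,0)$.

It remains to prove that $e\geq0$ if and only if $\iota(e)\geq0$, for then $\iota$ is an isomorphism of ordered groups and $A\cong M(G)$. If $\varphi(e)<0$, both inequalities fail. If $\varphi(e)=0$, then $\iota(e)=(0,ne)$ and they are equivalent. If $\varphi(e)>0$, then $\iota(e)\geq0$, and Proposition \ref{pro:residue}(a), applied to $e^+\wedge u$, gives $u\leq(n+1)e^+$ in $E$. Therefore
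\[
0\leq e^-\wedge u\leq e^-\wedge(n+1)e^+=0,
\]
so $e^-=0$ and $e\geq0$.
\end{proof}

\begin{corollary}\label{cor:B}
The theories $\Loc_V$ and $\HV$ are Morita-equivalent.
\end{corollary}

\begin{proof}
They are of presheaf type by Theorem \ref{thm:A} and Proposition \ref{pro:H}, and their categories of set-based models are equivalent by Theorem \ref{thm:equiv}.
\end{proof}

\begin{remark}
Chang's variety is the case $I=\emptyset$, $J=\{1\}$. Here $n=1$, the only predicate $C_0$ holds everywhere, and (H3) and (H4) have no instances. So $\HV$ is the theory of $\ell$-groups, and $M(G)=\Gamma(\Z\lex G,(1,0))$ is Di Nola--Lettieri's functor.
\end{remark}

\subsection{Why cosets rather than a constant?}

The theory $\mathbb{G}_{(I,J)}$ of \cite[\S7]{CR} adds to the theory of $\ell$-groups a constant and propositional symbols $R_k$ for $k\mid n$. Its axioms are cartesian or of the form $(R_k\vdash\bot)$, so it is of presheaf type. Its set-based models amount to triples $(G,g,k)$, where $G$ is an $\ell$-group, $g\in G$, $k\in\delta(I\cup J)$, and $G=0$ if $k\notin\delta(J)$. The arrows $(G,g,k)\to(G',g',k')$ are the $\ell$-homomorphisms sending $g$ to $g'$ if $k\mid k'$, and there are none otherwise.

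\begin{proposition}\label{pro:false}
The theories $\Loc_V$ and $\mathbb{G}_{(I,J)}$ are Morita-equivalent if and only if $J=\emptyset$.
\end{proposition}

\begin{proof}
If $J=\emptyset$, then (H3) with $d=0$ forces $G=0$, and a model of $\HV$ is just a subgroup of $\Z/n\Z$ whose order lies in $\delta(I)$. The categories of set-based models of $\HV$ and $\mathbb{G}_{(I,J)}$ are then both equivalent to $\delta(I)$, ordered by divisibility, and Corollary \ref{cor:B} applies.

Let $J\neq\emptyset$. We show that even the categories of set-based models are inequivalent. Among the local algebras of $V$, the algebra $\{0,1\}$ is initial, and by Lemma \ref{lem:unique} it receives at most one arrow from each object. Suppose that $(G,g,k)$ is an initial model of $\mathbb{G}_{(I,J)}$. Since $1\in\delta(J)$, the triple $(\Z,1,1)$ is a model, and the existence of an arrow to it shows that $G\neq0$. But then the two projections are distinct arrows $(G\times G,(g,g),k)\to(G,g,k)$.
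\end{proof}

\begin{remark}
The functor considered in \cite{CR} sends $(G,g,k)$ to the algebra $\Gamma(\Z\lex G,(k,g))$, and the step that fails is its fullness. For any $z\in G$, the shear $(i,x)\mapsto(i,x+iz)$ is an isomorphism from this algebra to the one with unit $(k,g+kz)$, and for $z\neq0$ it is not induced by an arrow of triples. Our predicates record exactly the class of $g$ modulo $kG$: for this algebra, $C_{n/k}=-\frac nk\,g+nG$.
\end{remark}

\section{Conclusions}

In a proper variety of MV-algebras, the classes of a local algebra modulo its radical have characteristic functions given by terms. The compatibility of these terms with the operations yields the rigidity of the topology, and their vanishing on the generators yields the structure of the local algebras. Mundici's equivalence then turns this structure into an $\ell$-group with finitely many distinguished cosets, and in this form the theorem of Caramello and Russo holds for every such variety.

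\end{document}
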